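\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\bA}{\mathbb A}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\nd}{\mathrm n}
\newcommand{\dg}{\mathrm d}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CYB}{CYB}
\DeclareMathOperator{\pr}{pr}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
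\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title[Topological Lie bialgebra structures on current algebras]{Topological Lie bialgebra structures on $\fg\ps{x}$ for semisimple $\fg$ and in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fg$ be a finite-dimensional Lie algebra with non-degenerate Killing form over a perfect field of characteristic different from $2$ and $3$. We classify the non-degenerate topological Lie bialgebra structures on $\fg\ps{x}$ by geometric data on possibly disconnected curves of genus at most one.

Over an algebraically closed field we bring every structure, degenerate or not, into a normal form built from elliptic, trigonometric and affine blocks. This extends the classification of Abedin, Maximov, Stolin and Zelmanov, which concerns non-degenerate structures for simple $\fg$ in characteristic $0$. For simple $\fg$ in positive characteristic their five families persist, but there are four non-trivial twisting classes instead of three. We also prove that in characteristic $0$ every degenerate structure comes from a proper parabolic subalgebra or from a Cartan subalgebra.
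\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\fg$ be a non-zero finite-dimensional Lie algebra over a field $F$. A \emph{topological Lie bialgebra structure} on $\fg\ps{x}$ is a continuous $1$-cocycle $\delta\colon\fg\ps{x}\to(\fg\ot\fg)\ps{x,y}$ that is skew-symmetric and satisfies the co-Jacobi identity. The solutions of the classical Yang--Baxter equation (CYBE) studied by Belavin and Drinfeld \cite{BD} give structures of this kind.

Suppose that $\fg$ is simple and that $F$ is algebraically closed of characteristic $0$. Montaner, Stolin and Zelmanov \cite{MSZ} determined the possible doubles of $\delta$. Building on this, Abedin, Maximov, Stolin and Zelmanov \cite{AMSZ} showed that $\delta$ is the coboundary of a solution
\begin{equation}\label{eq:r}
r(x,y)=\frac{s(y)\Omega}{x-y}+g(x,y),\qquad g\in(\fg\ot\fg)\ps{x,y},
\end{equation}
of the CYBE, where $\Omega$ is the Casimir element. Their main theorem says that for $s\ne0$ this solution is, up to equivalence, elliptic, trigonometric, rational, quasi-trigonometric or quasi-rational. For central simple $\fg$ over any field of characteristic $0$, Abedin attached a cubic curve to $r$ when $s(0)\neq0$ \cite{Ab1}, and later proved that a non-zero $s$ vanishes at most to second order \cite{Ab2}. The latter paper also treats associative and Jordan algebras.

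These classifications assume that $\fg$ is simple, that the characteristic is $0$, and that $s\neq0$. We dispense with these three assumptions. Our standing hypothesis is the following.
\begin{quote}
\emph{The field $F$ is perfect of characteristic different from $2$ and $3$, and the Killing form of $\fg$ is non-degenerate.}
\end{quote}
In characteristic $0$ it says exactly that $\fg$ is semisimple. The problem for a semisimple algebra does not reduce to its simple ideals.

\begin{example}
Let $\fa$ be simple with Casimir element $\Omega_\fa$ and let $z_1,\dots,z_n\in F$ be distinct. The series $r_{ij}(x,y)=\Omega_\fa/(x-y+z_i-z_j)$ are the components of a solution of the CYBE for $\fg=\fa^n$; compare the multi-point bialgebras of \cite{EK}. Its projection to each simple ideal is Yang's $r$-matrix. Nevertheless, by Theorem~\ref{thm:A} below, the set $\{z_i\}$ up to translation is an invariant of the Lie bialgebra.
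\end{example}

Our method is to prove that every non-degenerate structure comes from a Manin triple in an algebra of ad\`eles. The adelic construction, and the role of differentials without zeros in it, go back to Drinfeld \cite[\S\S3--4]{Dr}. Its sheaf-theoretic version was developed in \cite{Ch,BG,Po}. The idea of recovering a curve from the multipliers of a subalgebra of $\fg\ls{x}$ is taken from \cite{Os,Ab1,AMSZ}. We do not use the classification of doubles; it becomes a consequence.

\subsection{Structure of the paper}
In Section~\ref{sec:r} we show that \eqref{eq:r} remains valid in our setting. The series $s$ now has one component $s_i$ for each simple ideal of $\fg$. We call $\delta$ and $r$ \emph{non-degenerate} if all $s_i$ are non-zero, and \emph{degenerate} if $s=0$.

Section~\ref{sec:data} introduces \emph{geometric data} $(Y,\theta,P,\cA,\fO_Z)$. Such a datum consists of a projective curve $Y$ with a vector field $\theta$ and marked points $P$, a bundle $\cA$ of simple Lie algebras, and a Lagrangian subalgebra $\fO_Z$ that glues $\cA$ across the zeros of $\theta$. The following result is proved in Section~\ref{sec:proof}.

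\begin{maintheorem}\label{thm:A}
The isomorphism classes of non-degenerate topological Lie bialgebra structures on $\fg\ps{x}$ are in bijection with the isomorphism classes of geometric data such that $\prod_{q\in P}\cA|_q\cong\fg$. The vector field $s(x)\partial_x$ is the expansion of $\theta$ at $P$. In particular, every $s_i$ vanishes at most to second order.
\end{maintheorem}

Section~\ref{sec:deg} deals with the opposite extreme. Gauge equivalence refers to $F\ps{x}$-linear automorphisms of $\fg\ps{x}$.

\begin{maintheorem}\label{thm:B}
Let $r$ be degenerate and let $L\subseteq\fg\ps{x}$ be the span of its coefficients with respect to the second tensor factor. Then $L$ is a locally finite subalgebra that does not span $\fg\ls{x}$ over $F\ls{x}$. If $F$ has characteristic $0$, then at least one of the following holds:
\begin{enumerate}
\item $r$ is gauge equivalent to an element of $(\mathfrak p\ot\mathfrak p)\ps{x,y}$ for a proper parabolic subalgebra $\mathfrak p\subset\fg$;
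\item $L$ lies in a Cartan subalgebra of $\fg\ls{x}$.
\end{enumerate}
\end{maintheorem}

Every skew-symmetric series with property (2) solves the CYBE. Hence the degenerate structures are completely described when $\fg$ is anisotropic, for instance a compact real form.

Section~\ref{sec:normal} contains the main result, for which $F$ is algebraically closed. A \emph{block} consists of a smooth connected curve $V$, a non-empty finite set $P\subset V$, a bundle of Lie algebras $\cA$ on $V$, and a section $\rho(u,v)$ of $\cA\boxtimes\cA$ with a simple pole along the diagonal. There are three types of blocks. In their description, $\fa$ is a simple Lie algebra with non-degenerate Killing form and $\Omega$ is its Casimir element.
\begin{description}
\item[Elliptic] $V$ is an elliptic curve and $\cA$ is the sheaf of traceless endomorphisms of a simple vector bundle whose rank is invertible in $F$. The section $\rho$ is the unique one whose residue along the diagonal is $\Omega$ times a given non-zero vector field.
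\item[Trigonometric] $V=\mathbb G_m$ and $\Gamma(V,\cA)=\bigoplus_{k\in\mathbb Z}\fa_ku^{k/e}$ is the loop algebra twisted by a diagram automorphism of order $e\le3$. With $\Omega_k$ the component of $\Omega$ in $\fa_k\ot\fa_{-k}$ and $\lambda\in F^\times$,
\[
\rho=\frac{\lambda v}{u-v}\sum_{k=0}^{e-1}(u/v)^{k/e}\,\Omega_k .
\]
\item[Affine] $V=\bA^1$, $\cA=\fa\ot\cO_V$ and $\rho=\sigma(v)\Omega/(u-v)$, where $\sigma\neq0$ is a polynomial of degree at most $2$ all of whose roots lie in $P$.
\end{description}
Given finitely many blocks, let $\fA$ be the product of the algebras $\Gamma(V,\cA)$. Let $\fL_\nd$ be the product of the completed stalks $\widehat\cA_q$ at all marked points, so that $\fA\subseteq\fL_\nd$. We write $\rho$ also for the sum of the expansions of the given sections at all pairs of marked points of the same block.

\begin{maintheorem}\label{thm:C}
Let $F$ be algebraically closed and let $\delta$ be any topological Lie bialgebra structure on $\fg\ps{x}$. There are finitely many blocks, an ideal $\fg_\dg\subseteq\fg$, and an isomorphism $\fg\ps{x}\cong\fL_\nd\times\fg_\dg\ps{x}$ under which $\delta$ is the coboundary of
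\[
r=\rho+t+(m-m^{21})+r_\dg .
\]
Here $t\in\fA\ot\fA$ and $m\in\fA\ot\fg_\dg\ps{x}$ are finite sums, and $r_\dg$ is a degenerate $r$-matrix for $\fg_\dg$.
\end{maintheorem}

Elliptic blocks contribute nothing to $\fA$, so they split off as direct factors of the Lie bialgebra. For simple $\fg$ we obtain the following statement. In characteristic $0$ its first part is the main theorem of \cite{AMSZ}.

\begin{maincorollary}\label{cor:D}
Let $F$ be algebraically closed and $\fg$ simple. Up to isomorphism, a non-degenerate structure is given by the expansion at one point of an elliptic $\rho$, of a trigonometric $\rho$ plus an element of $\fA\ot\fA$, or of
\[
\frac{\lambda y^k\Omega}{x-y}+t(x,y),\qquad \lambda\in F^\times,\quad k\in\{0,1,2\},\quad t\in(\fg\ot\fg)[x,y].
\]
In positive characteristic there are, up to isomorphism and scaling, exactly four twisting classes of such structures, given by $s=1,\ 1+y,\ y,\ y^2$. The first consists of the rational ($k=0$) and the supersingular elliptic structures. The second consists of the trigonometric and the ordinary elliptic ones.
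\end{maincorollary}

We do not enumerate the subalgebras $\fO_Z$. Proposition~\ref{prop:finite} reduces them to Manin triples of dimension at most $2\dim\fg$. Nor do we list the solutions in case (1) of Theorem~\ref{thm:B}, except for $\mathfrak{sl}_2$. Both problems contain the classification of commutative subalgebras of $\fg$, which is regarded as wild; see \cite{BD}.

\section{Formal $r$-matrices}\label{sec:r}

\subsection{Conventions}
Put $\fL=\fg\ps{x}$ and $\fG=\fg\ls{x}$, and let $\fL'$ be the continuous dual of $\fL$. Then $\fL\hot\fL:=(\fg\ot\fg)\ps{x,y}=\operatorname{Hom}(\fL',\fL)$. We call elements of this space \emph{regular}.

Write $\Omega=\sum I_\alpha\ot I^\alpha$ for bases dual under the Killing form. In every characteristic $\sum\ad I_\alpha\ad I^\alpha=1$. Hence $\fg$ is perfect and $H^n(\fg,\fg)=0$ for all $n\ge 0$. In particular, its derivations are inner. The vanishing of $H^2$ gives \emph{rigidity}: if a Lie algebra over $k\ps{t}$ is free of finite rank as a module and its fibre $\fa$ has non-degenerate Killing form, then it is isomorphic to $\fa\ps{t}$.

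The algebra $\fg$ is a product of simple ideals $\fg_i$ \cite[Chapter I]{Se}. Its centroid is a product of fields $C=\prod C_i$, and the invariants of $\fg\ot\fg$ are the tensors $(1\ot c)\Omega$ with $c\in C$. We put $\cK=C\ls{x}$ and denote by $\kappa$ the Killing form of $\fG$ over $\cK$.

\subsection{Lie bialgebra structures are coboundaries}
A \emph{formal $r$-matrix} is a series \eqref{eq:r}, with $s\in C\ps{y}$ acting on the second factor, such that $r^{21}=-r$ and
\[
\CYB(r):=[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]=0.
\]
Here $r^{21}$ is obtained by interchanging both the factors and the variables. We set $dr(f)=[f(x)\ot1+1\ot f(y),r]$.

\begin{proposition}\label{prop:cob}
The map $r\mapsto dr$ is a bijection between formal $r$-matrices and topological Lie bialgebra structures on $\fL$.
\end{proposition}

\begin{proof}
Let $E$ be the fraction field of $F\ps{x,y}$ and $T=\fg\ot\fg\ot E$. Restrict a continuous cocycle $\delta$ to polynomial currents and extend it $E$-linearly to $\fg\ot E[t]$. This algebra acts on $T$ through the evaluations at $t=x$ and $t=y$, which correspond to distinct maximal ideals $I_x,I_y\subset E[t]$.

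The ideal $J=\fg\ot I_xI_y$ acts trivially. So $\delta$ induces a module homomorphism from $J/[J,J]=\fg\ot I_xI_y/(I_xI_y)^2$ to $T$. Its source is the sum of a submodule killed by $\fg\ot I_x$ and one killed by $\fg\ot I_y$. Neither algebra has non-zero invariants in $T$, so $\delta(J)=0$. Thus $\delta$ is a cocycle of $\fg_E\times\fg_E$. The Casimir element of the first factor acts on $T$ as the identity. Hence $\delta=dr$ for a unique $r\in T$, first on polynomials and then, by continuity, on $\fL$.

For $a\in\fg$ the element $\delta(ta)-y\delta(a)=(x-y)[a\ot1,r]$ is regular. Applying the Casimir operator once more shows that $(x-y)r$ is regular. Its restriction to $x=y$ is $\fg$-invariant because $\delta(a)$ is regular. So $r$ has the form \eqref{eq:r}. Conversely, $dr$ is a continuous cocycle with regular values for each $r$ of this form.

The cocycle $dr$ is skew-symmetric if and only if $r+r^{21}$ is $\fL$-invariant, that is, zero. In this case the co-Jacobi expression at $f$ equals, up to sign, the action of $f$ on $\CYB(r)$. This is the usual identity for coboundaries; see \cite[\S4]{Dr} and \cite[\S5.1]{AMSZ}. There are no non-zero invariants in three variables either, which completes the proof.
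\end{proof}

\begin{remark}
The same argument applies to $\fg\ps{x_1,\dots,x_n}$ and shows that $(x_k-y_k)r$ is regular for every $k$. For $n\ge2$ this forces $r$ to be regular. So in several variables all structures are degenerate.
\end{remark}

\subsection{The operator of a non-degenerate $r$-matrix}
Let $s\in C\ps{x}$ have non-zero components and put $\omega=dx/s$. The formula
\[
\langle a,b\rangle=\Tr_{C/F}\res\kappa(a,b)\,\omega
\]
defines a non-degenerate invariant form on $\fG$. We have $\fL^\perp=s\fL$ and $\fL'=\fG/s\fL$. Call $(\omega,R)$ an \emph{admissible pair} if $R$ is an $F$-linear operator on $\fG$ such that
\begin{enumerate}
\item[(R1)] $\langle Ra,b\rangle+\langle a,Rb\rangle=\langle a,b\rangle$ for all $a,b\in\fG$;
\item[(R2)] $(1-R)\fG\subseteq\fL$;
\item[(R3)] $\Lambda=\{((R-1)a,Ra)\mid a\in\fG\}$ is a subalgebra of $\fG\times\fG$.
\end{enumerate}
The next lemma is a version of a familiar construction from \cite{BD,STS}.

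\begin{lemma}\label{lem:R}
Expand $r$ in $(\fg\ot\fg)\ls{x}\ps{y}$ and put $Ra=(1\ot\langle a,\cdot\rangle)r$. Then $r\mapsto(\omega,R)$ is a bijection between non-degenerate formal $r$-matrices and admissible pairs. It is compatible with isomorphisms of Lie algebras $\fg\ps{x}\to\widetilde\fg\ps{x}$, and
\begin{equation}\label{eq:delta}
(1\ot\langle a,\cdot\rangle)\,dr(b)=[b,Ra]-R[b,a]\qquad(a\in\fG,\ b\in\fL).
\end{equation}
\end{lemma}

\begin{proof}
Write $a=a_-+a_+$ for the splitting into polar and regular parts. For any series \eqref{eq:r} we have $Ra=a_-+(1\ot\langle a,\cdot\rangle)g$. So these series correspond bijectively to the operators that satisfy (R2) and kill $s\fL$. The last condition follows from (R1) and (R2).

The adjoint of $a\mapsto a_-$ is $a\mapsto s(a/s)_+=a-s(a/s)_-$. Therefore $R^*-1$ is the operator attached to $r^{21}$, and skew-symmetry is equivalent to (R1). Contracting the last two factors of $\CYB(r)$ with $a$ and $b$ gives
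\[
[Ra,Rb]-R[a,Rb]+R[R^*a,b].
\]
Given (R1), this vanishes if and only if $[Ra,Rb]=R([Ra,b]+[a,Rb]-[a,b])$, which is (R3).

Formula \eqref{eq:delta} follows from the invariance of the form. An isomorphism $\fg\ps{x}\to\widetilde\fg\ps{x}$ induces an isomorphism of the centroids $C\ps{x}\to\widetilde C\ps{x}$. It therefore extends to Laurent series and transports admissible pairs. By \eqref{eq:delta} it transports the cobrackets accordingly.
\end{proof}

\section{Geometric data}\label{sec:data}

Let $Y$ be a smooth projective curve over $F$, not necessarily connected, with ring of rational functions $K$. For a closed point $q$ let $\cO_q$ be the completed local ring and $K_q$ its fraction field. A \emph{Lie bundle} on a dense open subset of $Y$ is a locally free sheaf of Lie algebras $\cA$ whose fibres are central simple with non-degenerate Killing form.

We write $\fG_K$ for the algebra of rational sections of $\cA$. We put $\fG_q=\fG_K\ot_KK_q$ and let $\fG_\bA$ be the restricted product of the $\fG_q$. A subspace is \emph{bounded} if it lies in a product of $\cO_q$-lattices, almost all of which equal $\widehat\cA_q$. A rational differential $\omega$ that is non-zero on every component defines the form
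\[
\langle a,b\rangle=\sum_q\Tr_{F(q)/F}\res_q\kappa(a,b)\,\omega
\]
on $\fG_\bA$. It is non-degenerate, and $\fG_K$ is isotropic by the residue theorem. A subspace is \emph{Lagrangian} if it equals its orthogonal complement.

A \emph{geometric datum} $(Y,\theta,P,\cA,\fO_Z)$ consists of
\begin{enumerate}
\item a curve $Y$ as above and a regular vector field $\theta$ that is non-zero on every component; we denote its set of zeros by $Z$ and put $\omega=\theta^{-1}$;
\item a finite set $P$ of closed points meeting every component;
\item a Lie bundle $\cA$ on $(Y\setminus Z)\cup P$;
\item an open bounded Lagrangian $F$-subalgebra $\fO_Z\subset\prod_{q\in Z}\fG_q$ whose projection to $\fG_q$ lies in $\widehat\cA_q$ for $q\in Z\cap P$.
\end{enumerate}
These are required to satisfy
\begin{equation}\label{eq:acyclic}
\fG_\bA=\fG_K\oplus\fO,\qquad\text{where}\quad\fO=\fO_Z\times\prod_{q\notin Z}\widehat\cA_q .
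\end{equation}
An isomorphism of data is an isomorphism of curves and bundles that respects $\theta$, $P$ and $\fO_Z$.

The existence of $\theta$ forces every component of $Y$ to have genus at most one. On a component of genus zero, $\theta$ has two geometric zeros counted with multiplicity. On a component of genus one it has none, and \eqref{eq:acyclic} says that $H^0(\cA)=H^1(\cA)=0$ there.

\section{Algebro-geometric proof of the classification}\label{sec:proof}

\subsection{Multipliers}
Fix an admissible pair $(\omega,R)$ and put $W=R\fG$. This is a subalgebra by (R3). From (R1) and (R2) we get
\[
W^\perp=\ker(1-R)\subseteq W,\qquad W+\fL=\fG,\qquad W\cap\fL=R\fL .
\]
The last space is finite-dimensional because $R$ kills $s\fL$. The operator $1-R$ embeds $\fG/(W^\perp+s\fL)$ into $\fL/s\fL$. Hence $W^\perp$ has finite codimension in $W$, and $s\fL\times W^\perp$ is a subspace of finite codimension in $\Lambda$.

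Call a subspace $X\subseteq\fG$ \emph{discrete} if $X\cap\fL$ is finite-dimensional, and \emph{cocompact} if $X+x^{-n}\fL=\fG$ for some $n$. We use the same terms for subspaces of $\cK$. Thus $W$ is discrete and cocompact.

\begin{lemma}\label{lem:mult}
The algebra $M=\{f\in\cK\mid fW\subseteq W\}$ is discrete and cocompact.
\end{lemma}

\begin{proof}
Multiplication by an element of $W$ with non-zero components embeds $M\cap C\ps{x}$ into $W\cap x^{-n}\fL$ for some $n$. So $M$ is discrete.

Let $d_i=\dim_{C_i}\fg_i$. For a set $J$ of indices write $\cK_J$, $\fG_J$, $\fL_J$ for the corresponding factors, and let $J^c$ be the complement. We prove by descending induction on $d$ that $M\cap\cK_{\{j\mid d_j\ge d\}}$ is cocompact in $\cK_{\{j\mid d_j\ge d\}}$. Assume this for $J=\{j\mid d_j>d\}$.

Choose $f\in M\cap\cK_J$ invertible in $\cK_J$. The projection of $W$ to $\fG_J$ lies in $f^{-1}(W\cap\fG_J)$ and is therefore discrete. So $W'=W\cap\fG_{J^c}$ has finite codimension in $W\cap(\fL_J\times\fG_{J^c})$. The latter space maps onto $\fG_{J^c}/\fL_{J^c}$. Hence $W'+x^{-n_0}\fL_{J^c}=\fG_{J^c}$ for some $n_0\ge0$.

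Let $\phi$ be a multilinear central polynomial for $d\times d$ matrices over the prime field. It takes scalar values, not all zero, on matrices of size $d$, and it vanishes on smaller matrices \cite[\S1.4]{Ro}. Fix $i$ with $d_i=d$ and $0\ne c\in C_i$. The operators $\ad a$, $a\in\fg_i$, generate $\operatorname{End}_{C_i}(\fg_i)$ \cite[Chapter X, Theorem 4]{Ja}. So $c$ is a finite sum of values of $\phi$ at products of such operators.

Consider one summand, involving $a_1,\dots,a_l\in\fg_i$. For large $n$ write $n=n_1+\dots+n_l$ with all $n_k>n_0$. Replace $a_k$ by an element of $W'$ that is congruent to $x^{-n_k}a_k$ modulo $x^{-n_0}\fL$. The resulting operator preserves $W$. It is scalar on the components with $d_j=d$ and zero on all others, so it belongs to $M$.

Adding up the summands, we obtain for all large $n$ an element of $M\cap\cK_{\{j\mid d_j=d\}}$ whose $i$-th component has leading term $cx^{-n}$. The pole orders of its other components are bounded independently of $n$. Letting $c$ run through a basis of $C_i$ and varying $i$ completes the induction step.
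\end{proof}

\subsection{Geometrization}
Choose $f\in M$ with a pole in every component. Then $\fG$ has finite dimension $D=\dim_F\fL/f^{-1}\fL$ over $F\ls{f^{-1}}$.

For large $n$ the map $W\cap f^n\fL\to f^n\fL/f^{n-1}\fL$ is onto. Hence $W$ is a finitely generated, and therefore free, $F[f]$-module. Its rank is at most $D$ because $\dim W\cap f^n\fL=nD+O(1)$. Being cocompact, $W$ spans $\fG$ over $F\ls{f^{-1}}$. Thus $W\ot_{F[f]}F\ls{f^{-1}}=\fG$. In the same way $M$ is finite over $F[f]$ and $M\ot_{F[f]}F\ls{f^{-1}}=\cK$.

It follows that the total quotient ring $K=M\ot_{F[f]}F(f)$ of $M$ is the ring of rational functions on a smooth projective curve $Y$. The set $P$ of poles of $f$ meets every component. With $\fG_K=KW$ we have
\begin{equation}\label{eq:completion}
\cK=\prod_{q\in P}K_q,\qquad\fG=\fG_K\ot_K\cK .
\end{equation}
In particular, $\fG_K$ is central simple over each factor of $K$, and its Killing form is the restriction of $\kappa$. None of these objects depends on $f$.

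Put $N=\Gamma(Y\setminus P,\cO_Y)$. By an \emph{$N$-lattice} we mean a finitely generated $N$-submodule that spans $\fG_K$. There is a non-zero $h\in F[f]$ with $hN\subseteq M$, and $W^\perp$ is an $M$-module. So $W^0=hNW^\perp$ and $NW$ are $N$-lattices, and
\[
W^0\subseteq W^\perp\subseteq W\subseteq NW .
\]

We use Serre duality in the following form. For a vector bundle $\mathcal E$ on $Y$, the annihilator of $\Gamma(Y\setminus P,\mathcal E)$ under the residue pairing at $P$ is $\Gamma(Y\setminus P,\mathcal E^*\ot\Omega^1_Y)$. The values of $\kappa$ on $W^0\times W^0$ span an invertible fractional ideal of $N$, which is annihilated by $\omega$. Hence \emph{$\omega$ is the expansion of a rational differential on $Y$}. We denote this differential by $\omega$ as well.

Write $\fG_\bA=\fG\times\fG^P$, where $\fG^P$ is the restricted product over $q\notin P$. By strong approximation, $\fG_K$ is dense in $\fG^P$. The closure $\overline X\subset\fG^P$ of an $N$-lattice $X$ is open and bounded, and $\overline X\cap\fG_K=X$. We embed $\Lambda\subseteq\fL\times W$ into $\fG\times\fG^P$ and let $\fO$ be its closure.

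\begin{lemma}\label{lem:O}
$\fO$ is an open bounded Lagrangian subalgebra, and $\fG_\bA=\fG_K\oplus\fO$.
\end{lemma}

\begin{proof}
As $s\fL\times W^0$ has finite codimension in $\Lambda$, we have $\fO=\Lambda+(0\times\overline{W^0})$. This is an open bounded subalgebra. By the residue theorem, the form of $\fG^P$ restricts on $\fG_K$ to minus the form of $\fG$. So the pairing of two elements of $\Lambda$ is
\[
\langle(R-1)a,(R-1)b\rangle-\langle Ra,Rb\rangle,
\]
which vanishes by (R1). Hence $\fO$ is isotropic.

If $(w,w)\in\fO$ with $w\in\fG_K$, then $(w,w)\in\Lambda$, because $\overline{W^0}\cap\fG_K=W^0$. Thus $w=Ra=(R-1)a$ for some $a$, and $w=0$. By density, every ad\`ele is congruent modulo $\fG_K+(0\times\overline{W^0})$ to one of the form $(a,0)$. Moreover,
\begin{equation}\label{eq:split}
(a,0)=(Ra,Ra)-((R-1)a,Ra)\in\fG_K+\fO .
\end{equation}
So $\fG_K$ and $\fO$ are complementary isotropic subspaces, and therefore both are Lagrangian.
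\end{proof}

\subsection{Local structure}
Let $\fO_q$ be the projection of $\fO$ to $\fG_q$.

\begin{lemma}\label{lem:local}
The differential $\omega$ has no zeros. If it has no pole at $q$, then $\fO_q$ is a direct factor of $\fO$ and an $\cO_q$-lattice on which $\kappa$ is unimodular.
\end{lemma}

\begin{proof}
Since $\fO$ is Lagrangian, the orthogonal complement of $\fO_q$ in $\fG_q$ is $\fO_q^\perp=\fO\cap\fG_q\subseteq\fO_q$. The lattice $\cO_q\fO_q$ is stable under $\ad\fO_q$, so $\kappa(\fO_q,\fO_q)\subseteq\cO_q$. Consequently, if $h\in K_q$ and $h\omega$ is regular at $q$, then
\[
h\fO_q\subseteq\fO_q^\perp\subseteq\fO_q .
\]
If $\omega$ vanished at $q$, we could take $h$ with a pole, which contradicts boundedness. If $\omega$ is regular at $q$, we can take any $h\in\cO_q$. Then $\fO_q$ is an $\cO_q$-lattice and $\fO_q=\fO_q^\perp=\fO\cap\fG_q$. As $\omega$ is a unit at $q$, the lattice $\fO_q^\perp$ is the dual of $\fO_q$ under $\kappa$.
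\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:cob} and Lemma~\ref{lem:R}, it suffices to classify admissible pairs.

Given such a pair, $\theta=\omega^{-1}$ is a regular vector field by Lemma~\ref{lem:local}. Let $Z$ be its set of zeros. Define $\cA$ by the lattices $\fO_q$ for $q\notin Z$ and by the factors $\fg_i\ps{x}$ of $\fL$ for $q\in P$. The two prescriptions agree on $P\setminus Z$, since there $\fO_q\subseteq\fg_i\ps{x}$ and both lattices are unimodular. The fibres of $\cA$ are central simple by \eqref{eq:completion} and rigidity. Since $\fO$ is closed, Lemma~\ref{lem:local} shows that it splits as in \eqref{eq:acyclic}. We have obtained a geometric datum, and the construction is compatible with isomorphisms.

Conversely, let a geometric datum be given. By rigidity, $\fL:=\prod_{q\in P}\widehat\cA_q$ is isomorphic to $\fg\ps{x}$, where $\fg=\prod_{q\in P}\cA|_q$. Put $\fG=\prod_{q\in P}\fG_q$. For $a\in\fG$ let $Ra$ be the expansion at $P$ of the $\fG_K$-component of $(a,0)\in\fG_\bA$. Then (R1) holds because $\fG_K$ and $\fO$ are isotropic. Condition (R2) holds because $\fO$ projects into $\fL$. Finally $\Lambda=\fO\cap(\fG\times\fG_K)$, which gives (R3).

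By \eqref{eq:split}, passing from a pair to its datum and back returns the pair. In the other direction, start from a datum. Then $W$ is the intersection of $\fG_K$ with the projection of $\fO$ to $\fG^P$, so it lies between two $N$-lattices. Hence $M$ is contained in $K$ and contains an ideal of finite codimension in $N$. We thus recover $K$, $P$, $\fG_K=KW$ and $\omega$. As $\fO$ is open and $\fG\times\fG_K$ is dense, $\fO$ is the closure of $\Lambda$. Together with $\fL$ it determines $\cA$ and $\fO_Z$.
\end{proof}

\subsection{Reduction to finite dimension}
The following use of orders is modelled on Stolin's treatment of rational solutions \cite{St}. Given a geometric datum, put $\fP=\prod_{q\in Z}\cO_q\fO_q$. Let $\mathfrak h$ be the algebra of sections of $\cA$ over $Y\setminus Z$ whose expansion at $Z$ lies in $\fP$.

\begin{proposition}\label{prop:finite}
The Lie algebra $\mathfrak d=\fP/\fP^\perp$ has dimension at most $2\dim\fg$, and $(\mathfrak d,\mathfrak h,\fO_Z/\fP^\perp)$ is a Manin triple. Replacing $\fO_Z/\fP^\perp$ by any other Lagrangian subalgebra complementary to $\mathfrak h$ yields again a geometric datum. If $F=\mathbb C$ and all zeros of $\theta$ are simple, then $\mathfrak d$ is reductive.
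\end{proposition}

\begin{proof}
We have $\fP^\perp\subseteq\fO_Z\subseteq\fP$, and $\fP^\perp$ is an ideal of $\fP$. The Killing form is integral on $\cO_q\fO_q$. So $\fP^\perp$ contains $\mathfrak m_q^{n_q}\fO_q$, where $\mathfrak m_q\subset\cO_q$ is the maximal ideal and $n_q$ is the order of $\theta$ at $q$. Every component of $Y$ meets $P$ and carries at most two geometric zeros on each of its geometric components. This gives the bound on the dimension.

Let $\widetilde\fP=\fP\times\prod_{q\notin Z}\widehat\cA_q$. Then $\widetilde\fP+\fG_K=\fG_\bA$ and $\widetilde\fP\cap\fG_K=\mathfrak h$. Hence a subspace of $\widetilde\fP$ is complementary to $\fG_K$ in $\fG_\bA$ if and only if it is complementary to $\mathfrak h$ in $\widetilde\fP$. This proves the two assertions about Manin triples.

If $n_q=1$, the factor of $\mathfrak d$ at $q$ is the quotient of $\mathfrak k=\cO_q\fO_q/\mathfrak m_q\fO_q$ by the kernel of its Killing form. In characteristic $0$ this kernel contains $[\mathfrak k,\operatorname{rad}\mathfrak k]$, so the quotient is reductive.
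\end{proof}

Manin triples in complex reductive Lie algebras were classified by Delorme \cite{De} in terms of generalized Belavin--Drinfeld data.

\section{Degenerate $r$-matrices}\label{sec:deg}

If $r$ is degenerate, then $dr(x^n\fL)\subseteq(x^n,y^n)\,\fL\hot\fL$. So the dual Lie algebra $\fL'$ is the union of the finite-dimensional subalgebras $(\fL/x^n\fL)^*$. In particular, \emph{$\fL'$ is locally finite}.

\begin{lemma}\label{lem:lf}
Let $L\subset\fG$ be a locally finite $F$-subalgebra with $F\ls{x}$-span $\fs$. The Killing form of $\fs$ over $F\ls{x}$ takes values in $F$ on $L$.
\end{lemma}

\begin{proof}
Any $a,b\in L$ lie in a finite-dimensional subalgebra of $L$ that spans $\fs$. Hence the operator $\ad a\ad b$ on $\fs$ is annihilated by a non-zero polynomial over $F$. Its trace is thus algebraic over $F$, and $F$ is algebraically closed in $F\ls{x}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
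Put $S\xi=(1\ot\xi)r$ for $\xi\in\fL'$, so that $L=S\fL'$. The CYBE says that $-S$ is a homomorphism of Lie algebras. Hence $L$ is a locally finite subalgebra. As in Drinfeld's description of triangular structures \cite{BD}, skew-symmetry shows that $\beta(S\xi,S\eta)=\xi(S\eta)$ is a well-defined non-degenerate skew form on $L$, and the CYBE shows that $\beta$ is a $2$-cocycle. Let $\fs$ be the $F\ls{x}$-span of $L$.

\emph{Claim: if $\fs=\mathfrak z\times\fs_1$, where $\mathfrak z$ is abelian and $\fs_1$ has non-degenerate Killing form, then $\fs_1=0$.} Choose elements of $L$ that project to a basis of $\fs_1$. By Lemma~\ref{lem:lf}, the projection of any element of $L$ has coordinates in $F$ with respect to this basis. So $L/(L\cap\mathfrak z)$ is an $F$-form of $\fs_1$, and it is perfect. Since $[L,L]\subseteq\fs_1$, we get $L=(L\cap\mathfrak z)\times[L,L]$.

The cocycle identity makes the two factors orthogonal under $\beta$. So $\beta$ is non-degenerate on $[L,L]$. On this algebra $\beta$ is obtained from the Killing form by a derivation, which is inner. An inner derivation of a non-zero Lie algebra is not invertible. This proves the claim, and in particular $\fs\ne\fG$.

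Now let $F$ have characteristic $0$. Suppose first that $\fs$ lies in a proper parabolic subalgebra of $\fG$. The scheme of parabolic subalgebras of $\fg$ is projective, so this subalgebra extends to an $F\ps{x}$-point, with some special fibre $\mathfrak p$. The orbit map of the adjoint group at $\mathfrak p$ is smooth. By Hensel's lemma, a gauge transformation moves $L$ into $\mathfrak p\ps{x}$. This is case (1).

Otherwise $\fs$ normalizes no non-zero subalgebra consisting of nilpotent elements, because the normalizer of such a subalgebra lies in a proper parabolic \cite{BT}. Applied to $[\fs,\operatorname{rad}\fs]$, this shows that $\fs$ is reductive. Applied to the nilpotent parts of central elements, it shows that the centre of $\fs$ consists of semisimple elements. By the claim, $\fs$ equals its centre. This is case (2).
\end{proof}

\begin{example}
Let $\fg=\mathfrak{sl}_2$, with standard basis $e,h,f$. If $\dim\fs\le1$, then $r=\varphi(x,y)\,a(x)\ot a(y)$ with $a\in\fL$ and $\varphi$ skew-symmetric.

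Otherwise $\fs$ is a Borel subalgebra, and we may assume $L\subseteq F\ps{x}h+F\ps{x}e$. Local finiteness forces the coefficients of $h$ to be constant. After a further gauge transformation, $L=Fh\oplus L_0$ with $L_0\subseteq F\ps{x}e$. The cocycle identity for $h$ and $a,b\in L_0$ reads $4\beta(a,b)=0$, so $\dim L_0=1$. Therefore $r$ is gauge equivalent to $x^ne\ot h-h\ot y^ne$ for some $n\ge0$.
\end{example}

\section{Normal forms}\label{sec:normal}

In this section $F$ is algebraically closed.

\subsection{Lie bundles on curves}
A simple Lie algebra $\fa$ with non-degenerate Killing form is the Lie algebra of a simple adjoint group $G$. Its automorphism group is $G\rtimes\Gamma$, where $\Gamma$ is the group of diagram automorphisms \cite[Chapters II and III]{Se}. Since $H^2(\fa,\fa)=0$, the scheme of isomorphisms from $\fa$ to the fibres of a Lie bundle is smooth over the base. So a Lie bundle on a connected curve is the twist of such an $\fa$ by an \'etale $G\rtimes\Gamma$-torsor.

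The following lemma is known in characteristic $0$; see \cite{Pi} and \cite[\S4]{Ab1}.

\begin{lemma}\label{lem:bundles}
A Lie bundle on $\bA^1$ is constant. A Lie bundle on $\mathbb G_m$ is a loop algebra twisted by a diagram automorphism. A Lie bundle $\cA$ on an elliptic curve with $H^0(\cA)=H^1(\cA)=0$ is as in the definition of an elliptic block.
\end{lemma}

\begin{proof}
Let $V$ be $\bA^1$ or $\mathbb G_m$. The order of $\Gamma$ divides $6$ and is thus invertible in $F$. So the induced $\Gamma$-torsor is trivial on $\bA^1$, and it comes from a Kummer covering on $\mathbb G_m$. It defines a bundle $\cA_0$ of the asserted form, and $\cA$ is the twist of $\cA_0$ by a torsor under a quasi-split adjoint group scheme $G_0$.

Torsors under connected reductive groups over $F(V)$ are trivial \cite[8.6]{BS}. As the flag scheme is projective and $V$ is a smooth curve, our torsor reduces to a Borel subgroup $B_0\subset G_0$. The unipotent radical of $B_0$ is filtered by vector bundles. Its maximal torus is a product of Weil restrictions of $\mathbb G_m$ along coverings isomorphic to $V$. Since $V$ is affine with trivial Picard group, $H^1(V,B_0)=0$. Hence $\cA\cong\cA_0$.

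Let now $V$ be elliptic. Over $\mathbb C$, the bundle $\cA$ is defined by two commuting automorphisms of $\fa$ of finite order without common non-zero fixed vectors \cite[\S4]{Ab1}. Such a pair exists only for $\fa=\mathfrak{sl}_n$, and both automorphisms are inner \cite[\S5]{BD}. By the Lefschetz principle, in characteristic $0$ the algebra $\fa$ has type $A$ and the $\Gamma$-torsor is trivial.

In positive characteristic, lift $V$ and $G\rtimes\Gamma$ to the Witt ring of $F$. The obstructions to lifting $\cA$ lie in $H^2(V,\cA)=0$, and a formal lift is algebraic by Grothendieck's existence theorem. By semicontinuity, the lifted bundle has no cohomology on the geometric generic fibre. So $\fa$ has type $A$, and the $\Gamma$-torsor is trivial on that fibre. The number of connected components of the geometric fibres of a smooth proper morphism is locally constant. Hence the torsor is trivial on $V$ as well.

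In all characteristics, $\cA$ therefore comes from a $\mathrm{PGL}_n$-torsor, and $n$ is invertible because the Killing form is non-degenerate. By Tsen's theorem, $\cA$ is the sheaf of traceless endomorphisms of a vector bundle. This bundle is simple since $H^0(\cA)=0$.
\end{proof}

On an elliptic block, $\cA\boxtimes\cA$ has no cohomology. So $\rho$ exists and is determined by its residue.

\subsection{The non-degenerate part}
Let $r$ be any formal $r$-matrix. Let $\fg_\nd$ be the product of the $\fg_i$ with $s_i\neq0$ and $\fg_\dg$ the product of the remaining ones. With the corresponding splitting $\fL=\fL_\nd\times\fL_\dg$ we have
\[
r=r_\nd+(m-m^{21})+r_\dg,\qquad m\in\fL_\nd\hot\fL_\dg .
\]
The projections $r_\nd$ and $r_\dg$ are formal $r$-matrices, non-degenerate and degenerate respectively. If $\fg_\nd=0$, Theorem~\ref{thm:C} holds with no blocks. Otherwise we use the notation of Section~\ref{sec:proof} for $r_\nd$; in particular $\fG=\fg_\nd\ls{x}$.

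We attach a block to each component of $Y$.
\begin{itemize}
\item If the component has genus one, it is an elliptic block by Lemma~\ref{lem:bundles}.
\item If it is rational and contains two points of $Z\setminus P$, we place them at $0$ and $\infty$ and remove them. Then $\theta=\lambda u\partial_u$, and we get a trigonometric block.
\item Otherwise we remove one point $\infty\notin P$, chosen so that no point of $Z\setminus P$ remains. Then $\theta=\sigma(u)\partial_u$ with $\deg\sigma\le2$, and we get an affine block.
\end{itemize}
From now on $V\subseteq Y$ denotes the union of these curves, so that $\fA=\Gamma(V,\cA)$. In each case the residue of $\rho$ along the diagonal is $\theta\ot\Omega$. Hence $t=r_\nd-\rho$ is regular.

\begin{lemma}\label{lem:t}
We have $t\in\fA\ot\fA$.
\end{lemma}

\begin{proof}
Let $a\in\fG$. The element $Ra\in W$ is a section of $\cA$ over $V\setminus P$, because $V\setminus P$ does not meet $Z$. Its poles on $Y\setminus V$ are bounded independently of $a$, because $\fO$ is bounded. The same two properties hold for $(1\ot\langle a,\cdot\rangle)\rho$, which is a finite linear combination of Taylor coefficients of $\rho(u,v)$ with respect to $v$.

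The difference $(1\ot\langle a,\cdot\rangle)t$ of these two sections is regular at $P$. It therefore lies in a finite-dimensional subspace of $\fA$ that does not depend on $a$. So $t\in\fA\ot\fL_\nd$.

The section $\rho+\rho^{21}$ is regular on $V\times V$ and thus lies in $\fA\ot\fA$. Hence $t=-t^{21}-(\rho+\rho^{21})$ also lies in $\fL_\nd\ot\fA$. The two inclusions give the result.
\end{proof}

\subsection{The mixed term}

\begin{lemma}\label{lem:m}
The space $B=\{(1\ot\eta)m\mid\eta\in\fL_\dg'\}$ is a finite-dimensional subspace of $\fA$.
\end{lemma}

\begin{proof}
Two components of the CYBE for $r$ are
\[
[m^{12},m^{13}]+[m^{12}+m^{13},r_\dg^{23}]=0,\qquad
[r_\nd^{12},m^{13}+m^{23}]+[m^{13},m^{23}]=0 .
\]
The first says that $\eta\mapsto-(1\ot\eta)m$ is a homomorphism from the dual Lie algebra $\fL_\dg'$. So $B$ is a locally finite subalgebra of $\fL_\nd$. The second gives
\[
dr_\nd(b)=(1\ot1\ot\eta)[m^{13},m^{23}]\qquad\text{for } b=(1\ot\eta)m .
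\]
Every contraction of the second factor of this tensor lies in $B$. By \eqref{eq:delta} we obtain
\begin{equation}\label{eq:WB}
[B,W]\subseteq W+B .
\end{equation}
Therefore $J=(W+B)^\perp\subseteq W^\perp$ is an ideal of $W$.

\emph{Step 1: $J$ contains an $N$-lattice.} Fix a component of $Y$, and mark the corresponding factors of $\fG$, $\fL_\nd$, $\fG_K$ and $W^0$ by the index $c$. Suppose that $J\cap\fG_c=0$. Then $X=B^\perp\cap\fG_c$ contains $s\fL_c$ and meets the cocompact subspace $W^0_c$ trivially. So $X/s\fL_c$ is finite-dimensional. The projection of $B$ to $\fG_c$ is thus dense in the open subspace $X^\perp$.

Project further to one factor $\fg_i\ls{x}$. We obtain a locally finite subalgebra whose closure contains $x^n\fg_i\ps{x}$ for some $n$. By Lemma~\ref{lem:lf} and continuity, $\kappa$ takes values in $F$ on $x^n\fg_i\ps{x}$, which is absurd.

Hence $J_c=J\cap\fG_c\neq0$. Its $K$-span is a non-zero ideal of the simple algebra $\fG_{K,c}$, so it is all of $\fG_{K,c}$. Then $[W^0_c,J_c]\subseteq J$ is an $N$-module that spans $\fG_{K,c}$. Summing over the components proves Step 1.

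By Serre duality, the orthogonal complement in $\fG$ of an $N$-lattice is an $N$-lattice, and in particular discrete. Since $B\subseteq J^\perp\cap\fL_\nd$, we conclude that $B$ is a finite-dimensional subspace of $\fG_K$.

\emph{Step 2: elements of $B$ have no poles on $V$.} They are regular at $P$. Let $q\in V\setminus P$ and suppose that the largest pole order at $q$ of an element of $B$ is $n\ge1$. The algebra $W$ is regular at $q$. It maps onto $\cA|_q$, being dense in the projection of $\fO$ to $\fG^P$. By \eqref{eq:WB}, the coefficients of order $n$ of the elements of $B$ form a non-zero ideal of $\cA|_q$. So they fill out $\cA|_q$. But then $[B,B]\subseteq B$ contains an element with a pole of order $2n$, a contradiction.
\end{proof}

Lemma~\ref{lem:m} gives $m\in\fA\ot\fL_\dg$. Together with Lemma~\ref{lem:t}, this proves Theorem~\ref{thm:C}.

\subsection{Simple Lie algebras}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
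For simple $\fg$ and $s\ne0$ there is one block with one marked point. In the affine case we move this point to $0$, so that $\sigma=\lambda u^k$ with $k\le2$. This proves the first assertion.

Two structures differ by a twist, that is, by the coboundary of a regular element, if and only if they have the same $s$. By Lemma~\ref{lem:R}, it remains to sort the differentials $\omega$ that occur up to coordinate changes and scaling. The affine blocks give $dx$, $dx/x$ and $dx/x^2$. The trigonometric blocks give $du/u=dx/(1+x)$.

Let $F$ have characteristic $p>0$, and let $\omega$ be an invariant differential on an elliptic curve. The Cartier operator kills $\omega$ if the curve is supersingular. If the curve is ordinary, it fixes a non-zero multiple of $\omega$. The differentials on $F\ls{x}$ killed by the Cartier operator are the exact ones, and those fixed by it are the logarithmic ones. Since $\omega$ has neither a zero nor a pole, we get $\omega=dz$ in the first case and, after scaling, $\omega=dz/(1+z)$ in the second, for a local coordinate $z$.

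The differential $dx/(1+x)$ is not exact, since its coefficient of $x^{p-1}dx$ is non-zero. The remaining classes are distinguished by the order of the pole. All four classes occur. They are represented by $\Omega/(x-y)$, by the expansions at $1$ and at $0$ of $v\Omega/(u-v)+r_{\mathrm{DJ}}$, where $r_{\mathrm{DJ}}$ is the Drinfeld--Jimbo $r$-matrix, and by $xy\Omega/(x-y)$.
\end{proof}

\end{document}
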